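\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\sa}{{\sigma(1)}}
\newcommand{\sbb}{{\sigma(2)}}
\newcommand{\rD}{\overline{\Delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf SAYD-twisted cocycles via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Rangipour and S\"utl\"u obtained cyclic cocycles for the
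characteristic classes of foliations in codimensions 1 and 2 from a
SAYD-twisted cyclic cocycle. In codimension 2 they found this cocycle by a
long computation with undetermined coefficients. We show that it is the
character $\int_v a_0[D,a_1]\cdots[D,a_n]$, where $D$ is the horizontal
differential of the frame bundle. The cocycle identities then follow from
three elementary properties of the functional $\int_v$. The proof is the same
in every codimension $n$, and the resulting class is never zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a group of orientation preserving diffeomorphisms of $\Rb^n$,
with the discrete topology. It acts on the oriented frame bundle $F^+$, and we
write $\Ac:=C_c^\infty(F^+)\rtimes\Gamma$ for the groupoid action algebra.
Connes and Moscovici \cite{CM} let a Hopf algebra $\Hc_n$ act on $\Ac$. They
showed that the characteristic classes of foliations are represented in the
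cyclic cohomology of $\Ac$ by sums of the cochains
\begin{equation}\label{chi}
\chi(h^1\ot\cdots\ot h^q)(a_0,\dots,a_q)
=\tau\big(a_0h^1(a_1)\cdots h^q(a_q)\big),\qquad h^i\in\Hc_n,
\end{equation}
where $\tau$ is the canonical trace.

\medskip

\noindent Rangipour and S\"utl\"u \cite{RS} introduced a way to write such
representatives down. They use the smaller Hopf algebra $\Kc:=U(g\ell_n)$ and
its stable anti-Yetter-Drinfeld (SAYD) module $V$ of truncated polynomials.
The periodic Hopf-cyclic cohomology of this pair is computed by the truncated
Weil algebra \cite{RS-Lie}. The cup product with a SAYD-twisted cyclic cocycle
$\varphi\in C^n_\Kc(\Ac,V)$ is then a characteristic map
\begin{equation}\label{charmap}
\chi_\varphi:HC^\bullet(\Kc,V)\longrightarrow HC^{\bullet+n}(\Ac).
\end{equation}

\noindent The difficulty is to find $\varphi$. Their main theorem
\cite[Thm.~3.15]{RS} exhibits $\varphi$ for $n=2$, and shows that a
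two-parameter family of cocycles consists of its multiples up to coboundaries.
The proof sets up an equivariant Hopf-cyclic theory and takes an ansatz with
fifteen unknown coefficients. It then treats the Hochschild and cyclic
conditions on each homogeneous component of $V$, by repeated integration by
parts. Explicit characteristic cocycles in all codimensions have been obtained
in other ways, by Gorokhovsky \cite{Gor} with differential graded Hopf
algebras and by Moscovici \cite{Mos} with simplicial Chern-Weil theory. Those
cocycles are untwisted. We know of no other proof of the theorem of \cite{RS},
and of no earlier construction of $\varphi$ for $n>2$.

\medskip

\noindent In this paper we define $\varphi$, for every $n$, by
\begin{equation*}
\varphi(v;a_0,\dots,a_n)=\int_v a_0\,[D,a_1]\cdots[D,a_n].
\end{equation*}
Here $D$ is the exterior derivative along $\Rb^n$. It is not a derivation of
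$\Ac$, but the commutator with $D$ is one. The product of the commutators is a
differential operator along the fibers of $F^+$, and $\int_v$ integrates its
coefficients and pairs its $\Kc$-part with $v\in V$. The cocycle property
(Theorem~\ref{main}) is proved without expanding this product. Expanding it
once, for $n=2$, gives the cochain of \cite{RS} term by term
(Theorem~\ref{codim2}). As an application we compute \eqref{charmap} on the
classes whose coefficients have top degree.

\medskip

\noindent Several of the ingredients are known. Characters of cycles are due
to Connes \cite{Con}. Their SAYD-twisted version is due to Khalkhali and
Rangipour \cite[Sect.~3]{KR}, and we repeat the short argument. The formula
for $[D,a]$ is the Leibniz rule of \cite{CM}, read as an identity of
operators. That functionals on a crossed product give twisted traces is
familiar from equivariant cyclic homology; compare \cite{AK,BG}. What we add is
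the cycle whose character is $\varphi$. No result of \cite{RS} is used.

\medskip

\noindent We work over $\Cb$ and sum over repeated indices. Coproducts and
coactions are written $u\ps1\ot u\ps2$ and $v\ns{-1}\ot v\ns0$. We put
$\Fg=g\ell_n$, with basis $\{Y_a\}$ of matrix units, dual basis $\{R^a\}$, and
$[Y_b,Y_c]=C^a_{bc}Y_a$. As in \cite{RS}, an expression containing
$\sigma(1),\dots,\sigma(q)$ is summed over $\sigma\in S_q$ with the sign of
$\sigma$. Statements of \cite{RS} are numbered as in its arXiv version.

\section{Preliminaries}

This section fixes the objects we work with. The first subsection describes
the twisted cyclic complex. The second extends the Connes-Moscovici operators
from functions to horizontal forms.

\subsection{Cyclic cochains with polynomial coefficients}

Let $V=V_0\oplus\dots\oplus V_n$ be the quotient of $S(\Fg^*)$ by the
polynomials of degree greater than $n$. We regard its elements as polynomial
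functions on $\Fg$ of degree at most $n$. Its SAYD structure over $\Kc=U(\Fg)$
\cite{RS-Lie} consists of the coadjoint action and the Koszul coaction,
\begin{align*}
(v\cdot Y)(Z)&=\frac{d}{d\lambda}\Big|_{\lambda=0}v\big(Z+\lambda[Y,Z]\big),\\
v\ns{-1}\ot v\ns0&=\sum_{k\ge0}\frac1{k!}\,
Y_{b_1}\cdots Y_{b_k}\ot R^{b_1}\cdots R^{b_k}v .
\end{align*}

\noindent The space $C^q_\Kc(\Ac,V)$ of \cite{HKRS} consists of the linear
forms $\psi$ on $V\ot\Ac^{\ot q+1}$ which are equivariant, that is,
\begin{equation}\label{equiv}
\psi(v\cdot Y;a_0,\dots,a_q)=\sum_{i=0}^q\psi(v;a_0,\dots,Y(a_i),\dots,a_q),
\qquad Y\in\Fg .
\end{equation}
The antipode $S$ of $\Kc$ is an involution, so the Hochschild coboundary and
the cyclic operator are
\begin{align*}
b\psi(v;a_0,\dots,a_{q+1})
&=\sum_{i=0}^q(-1)^i\psi(v;a_0,\dots,a_ia_{i+1},\dots,a_{q+1})\\
&\quad+(-1)^{q+1}\psi\big(v\ns0;S(v\ns{-1})(a_{q+1})\,a_0,a_1,\dots,a_q\big),\\
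t\psi(v;a_0,\dots,a_q)
&=\psi\big(v\ns0;S(v\ns{-1})(a_q),a_0,\dots,a_{q-1}\big).
\end{align*}
A cochain is cyclic if $t\psi=(-1)^q\psi$, and it is a \emph{SAYD-twisted
cyclic cocycle} if also $b\psi=0$. The cyclic cochains form a complex with
cohomology $HC_\Kc(\Ac,V)$.

\subsection{Horizontal forms on the frame bundle}

Write $F^+=\Rb^n\times G$, where $G=GL^+(n,\Rb)$. An element $g\in\Gamma$ acts
by $(x,y)\mapsto(g(x),g'(x)y)$, and $\Fg$ acts by the left invariant vector
fields of $G$. These actions commute. The forms $\theta=y^{-1}dx$ and
$\omega=y^{-1}dy=\omega^bY_b$ satisfy
\begin{equation}\label{gamma}
g^*\theta=\theta,\qquad g^*\omega=\omega+\gamma(g),\qquad
\gamma(g)=y^{-1}(g')^{-1}(dg')\,y .
\end{equation}
We write $\gamma=\gamma^bY_b$ and $\gamma^b=\gamma^b_k\theta^k$. By
\eqref{gamma} the volume form
$\varpi=\theta^1\cdots\theta^n\bigwedge_b\omega^b$ is $\Gamma$-invariant, and
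$\gamma(hg)=\gamma(g)+g^*\gamma(h)$.

\medskip

\noindent A form is \emph{horizontal} if it can be written
$\sum f_I(x,y)\,dx^I$. On such forms let $D$ be the exterior derivative in the
variable $x$. Let $Y_b$ act by the Lie derivative, that is, on the
coefficients $f_I$. Then
\begin{equation}\label{flat}
D^2=0,\qquad DY_b=Y_bD .
\end{equation}
The exterior derivative of $F^+$ is $D+\omega^bY_b$ on these forms. Both it
and $Y_b$ commute with $g^*$, so \eqref{gamma} gives
\begin{equation}\label{chain}
Dg^*=g^*D+\gamma^b(g)\,g^*Y_b .
\end{equation}

\noindent Let $\Ec^p$ consist of the finite sums of symbols $\alpha U_g^*$,
where $\alpha$ is a compactly supported horizontal $p$-form. With the product
$\alpha U^*_g\cdot\beta U^*_h=(\alpha\wedge g^*\beta)U^*_{hg}$, the space
$\Ec=\bigoplus\Ec^p$ is a graded algebra, and $\Ec^0=\Ac$. We let $D$ and
$Y_b$ act on the coefficient $\alpha$, and we put
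$\delta^b(\alpha U_g^*)=(\gamma^b(g)\wedge\alpha)U_g^*$. The $Y_b$ are
derivations of $\Ec$, and the $\delta^b$ are anticommuting odd derivations. By
\eqref{chain},
\begin{equation}\label{leibniz}
D(\alpha\beta)=D(\alpha)\beta+(-1)^p\alpha D(\beta)+\delta^b(\alpha)Y_b(\beta),
\qquad\alpha\in\Ec^p,\ \beta\in\Ec .
\end{equation}
The forms $\theta^k$ commute with $\Ac$, and for $a\in\Ac$ we have
\begin{equation}\label{components}
D(a)=X_k(a)\theta^k,\qquad \delta^b(a)=\delta^b_k(a)\theta^k .
\end{equation}
Here $X_k=y^\mu_k\,\partial/\partial x^\mu$, and $\delta^b_k$ multiplies
$fU^*_g$ by $\gamma^b_k(g)$. The operators $X_k$, $Y_b$, $\delta^b_k$ are the
generators of $\Hc_n$.

\medskip

\noindent The trace $\tau$ sends $fU_g^*$ to $\int f\varpi$ if $g=\Id$, and to
$0$ otherwise. It defines a graded trace $T$ on $\Ec^n$ by
$T(a\,\theta^1\cdots\theta^n)=\tau(a)$. Thus $T$ integrates the coefficient of
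$U^*_{\Id}$ over $\Rb^n$, and then over $G$ for the Haar measure. We have
\begin{equation}\label{stokes}
T\circ D=0,\qquad T\circ Y_b=0,\qquad T\circ\delta^b=0 .
\end{equation}
These follow, in order, from Stokes' theorem, from the unimodularity of $G$,
and from $\gamma(\Id)=0$.

\section{SAYD-twisted cocycles as characters}

In the first subsection we construct $\varphi$ for all $n$ and prove that it
is a nontrivial cyclic cocycle. In the other two we write it out for $n=1$ and
$n=2$.

\subsection{The cocycle in arbitrary codimension}

For $\alpha\in\Ec$ and $u\in\Kc$, let $\alpha u$ denote the operator
$\beta\mapsto\alpha\,u(\beta)$ on $\Ec$. Let $\Kc_{\le p}$ be the span of the
products of at most $p$ elements of $\Fg$, and put
\begin{equation*}
\Omega^p=\operatorname{span}\{\alpha u\mid\alpha\in\Ec^p,\ u\in\Kc_{\le p}\},
\qquad dP=DP-(-1)^pPD\quad(P\in\Omega^p).
\end{equation*}

\begin{lemma}\label{dga}
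We have $\Omega^p\cong\Ec^p\ot\Kc_{\le p}$, and $(\Omega,d)$ is a differential
graded algebra with $\Omega^0=\Ac$. The derivations $[Y,\cdot\,]$, $Y\in\Fg$,
commute with $d$, and
\begin{equation}\label{d}
d(\alpha u)=D(\alpha)u+\delta^b(\alpha)Y_bu,\qquad
[Y,\alpha u]=Y(\alpha)u+\alpha[Y,u].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sum\alpha_{g,J}U^*_gY^J=0$, where the $Y^J$ are distinct
ordered monomials in the $Y_b$. Applying this operator to a function $f$ gives
$\sum_J\alpha_{g,J}\,Y^J(g^*f)=0$ for each $g$. The $Y_b$ form a frame on $G$,
so the values of the $Y^J(g^*f)$ at a given point can be chosen freely. Hence
all $\alpha_{g,J}$ vanish, which proves the first claim.

The relation $u\alpha=u\ps1(\alpha)u\ps2$ shows that $\Omega$ is an algebra,
and gives the second formula in \eqref{d}. The first formula is
\eqref{leibniz}, since $D$ commutes with $u$. A graded commutator is a
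derivation, and the remaining claims follow from \eqref{flat}.
\end{proof}

\noindent By the Poincar\'e-Birkhoff-Witt theorem, symmetrization identifies
$\Kc_{\le n}$ with $\bigoplus_{k\le n}S^k(\Fg)$, which is spanned by the
powers $Z^k$, $Z\in\Fg$. So there is a unique bilinear pairing of $V$ with
$\Kc_{\le n}$ such that
\begin{equation}\label{pairing}
\langle v,e^{\lambda Z}\rangle=v(-\lambda Z)\pmod{\lambda^{n+1}},
\qquad Z\in\Fg .
\end{equation}
For $v\in V_k$ it vanishes on $S^l(\Fg)$ unless $l=k$, and
\begin{equation}\label{symbol}
\langle v,Y_{b_1}\cdots Y_{b_k}\rangle
=(-1)^k\,\partial_{b_1}\cdots\partial_{b_k}v,
\qquad\partial_b:=\partial/\partial R^b .
\end{equation}
For all $v\in V$ and $u\in\Kc_{\le n}$ we have
\begin{equation}\label{pairing-rules}
\langle v,[Y,u]\rangle=\langle v\cdot Y,u\rangle,\qquad
u\ps1\langle v,u\ps2\rangle=S(v\ns{-1})\langle v\ns0,u\rangle .
\end{equation}
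Indeed, it is enough to take $u=e^{\lambda Z}$ and work modulo
$\lambda^{n+1}$. Both sides of the first identity are then
$(v\cdot Y)(-\lambda Z)$. The two sides of the second are
$e^{\lambda Z}v(-\lambda Z)$ and $S(e^{-\lambda Z})v(-\lambda Z)$, which agree.

\medskip

\noindent For $v\in V$ we now define a linear form on $\Omega^n$ by
\begin{equation*}
\int_v\alpha u:=T(\alpha)\,\langle v,u\rangle .
\end{equation*}

\begin{lemma}\label{trace}
For $Q\in\Omega^{n-1}$, $P\in\Omega^n$, $Y\in\Fg$ and $a\in\Ac$,
\begin{equation*}
{\rm(i)}\ \int_vdQ=0,\qquad
{\rm(ii)}\ \int_v[Y,P]=\int_{v\cdot Y}P,\qquad
{\rm(iii)}\ \int_vPa=\int_{v\ns0}S(v\ns{-1})(a)\,P .
\end{equation*}
\end{lemma}

\begin{proof}
For (i) and (ii), apply $\int_v$ to \eqref{d} and use \eqref{stokes} and the
first identity of \eqref{pairing-rules}. For (iii), let $P=\alpha u$. The
second identity of \eqref{pairing-rules} gives
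\begin{equation*}
\int_vPa=T\big(\alpha\,u\ps1(a)\big)\langle v,u\ps2\rangle
=T\big(\alpha\,S(v\ns{-1})(a)\big)\langle v\ns0,u\rangle ,
\end{equation*}
and $T$ is a trace.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge1$ and every $\Gamma$, the formula
\begin{equation}\label{phi}
\varphi(v;a_0,\dots,a_n)=\int_va_0\,da_1\cdots da_n,\qquad
da=D(a)+\delta^b(a)Y_b,
\end{equation}
defines a SAYD-twisted cyclic cocycle $\varphi\in C^n_\Kc(\Ac,V)$.
\end{theorem}

\begin{proof}
Since $[Y,a]=Y(a)$ and $[Y,da]=d(Y(a))$, the equivariance \eqref{equiv} is
Lemma~\ref{trace}(ii).

By the Leibniz rule for $d$, the first $n+1$ terms of
$b\varphi(v;a_0,\dots,a_{n+1})$ telescope to
$(-1)^n\int_va_0\,da_1\cdots da_n\,a_{n+1}$. By (iii) this cancels the last
term, so $b\varphi=0$.

Finally, by (iii), and by (i) with $Q=a_0\,da_1\cdots da_{n-1}\,a_n$,
\begin{equation*}
t\varphi(v;a_0,\dots,a_n)=\int_vda_0\cdots da_{n-1}\,a_n
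=(-1)^n\int_va_0\,da_1\cdots da_n .\qedhere
\end{equation*}
\end{proof}

\begin{proposition}
The class of $\varphi$ in $HC^n_\Kc(\Ac,V)$ is not zero.
\end{proposition}

\begin{proof}
We use the usual antisymmetric Hochschild cycle. Take a nonzero $f_0\ge0$ in
$C_c^\infty(F^+)$, and $f_i\in C_c^\infty(F^+)$ equal to $x^i$ near the
support of $f_0$. Put
$\ell(\psi)=\psi(1;f_0,f_{\sigma(1)},\dots,f_{\sigma(n)})$. For $i\ge1$ and
$u\in\Kc$ we have $u(f_i)f_0=\varepsilon(u)f_if_0$, so the twist disappears
from $\ell(b\eta)$, for any cochain $\eta$. As the $f_i$ commute, the first
and last terms of $\ell(b\eta)$ cancel and the others vanish. On the other
hand, $\ell(\varphi)=n!\,T(f_0\,dx^1\cdots dx^n)\ne0$.
\end{proof}

\subsection{The cocycle in codimension 1}

For $n=1$ the space $V$ has the basis $1,R$, and
$da=X(a)\theta+\delta_1(a)\theta\,Y$. Since $\langle R,Y\rangle=-1$, we get
\begin{equation*}
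\varphi(1;a_0,a_1)=\tau\big(a_0X(a_1)\big),\qquad
\varphi(R;a_0,a_1)=-\tau\big(a_0\delta_1(a_1)\big).
\end{equation*}
This is the cocycle of \cite[Prop.~3.7]{RS}.

\subsection{The cocycle in codimension 2}

Now let $n=2$. We abbreviate $\psi(v;\,\cdot\,)$ to $\psi(v)$, and use the
notation \eqref{chi}. Let $\rD h=\Delta h-h\ot1-1\ot h$ be the reduced
coproduct of $\Hc_n$. It measures the failure of $h$ to be a derivation of
$\Ac$, and it vanishes on $Y_b$ and $\delta^b_k$. The formulas of \cite{RS}
involve the elements
\begin{equation*}
B^a:=\delta^a_{\sigma(1)\sigma(2)}=[X_2,\delta^a_1]-[X_1,\delta^a_2],
\qquad h^a:=\delta^a_\sa\delta^b_\sbb Y_b+B^a .
\end{equation*}
We need the Bianchi identity of $\Hc_2$ in the following form.

\begin{lemma}\label{bianchi}
$B^a=\frac12C^a_{bc}\,\delta^b_\sa\delta^c_\sbb$, and hence
$\rD B^a=C^a_{bc}\,\delta^b_\sa\ot\delta^c_\sbb$.
\end{lemma}

\begin{proof}
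The operator $B^a$ multiplies $fU^*_g$ by the coefficient of
$\theta^1\theta^2$ in $-D\gamma^a(g)$. Since $\gamma(g)=m^{-1}Dm$ with
$m=g'(x)y$, we have $-D\gamma^a=\frac12C^a_{bc}\gamma^b\gamma^c$.
\end{proof}

\noindent The next statement is \cite[Thm.~3.15]{RS}. The cochain $\psi$ in
its second part is the one obtained in \cite[Prop.~3.14]{RS}.

\begin{theorem}\label{codim2}
{\rm(a)} The formulas
\begin{align*}
\varphi(1)&=\chi\big(X_\sa\ot X_\sbb+\delta^a_\sa\ot X_\sbb Y_a\big),\\
\varphi(R^a)&=\chi\big(-\delta^a_\sa\ot X_\sbb-X_\sa\ot\delta^a_\sbb
-\delta^b_\sa\ot\delta^a_\sbb Y_b+\tfrac12\rD B^a\big),\\
\varphi(R^aR^b)&=\chi\big(\delta^a_\sa\ot\delta^b_\sbb
+\delta^b_\sa\ot\delta^a_\sbb\big)
\end{align*}
define a SAYD-twisted cyclic cocycle in $C^2_\Kc(\Ac,V)$, namely \eqref{phi}.

\smallskip

\noindent{\rm(b)} Define $\rho$ by
\begin{equation*}
\rho(1)=\chi(h^a\ot Y_a),\qquad\rho(R^a)=\chi(\rD h^a),\qquad\rho(R^aR^b)=0 .
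\end{equation*}
For all $r,s\in\Cb$, the cochain $\psi=r\varphi+s\rho$ is a SAYD-twisted
cyclic cocycle, and $[\psi]=r[\varphi]$ in $HC^2_\Kc(\Ac,V)$.
\end{theorem}

\begin{proof}
(a) Using $Y_b\,da_2=d(Y_b(a_2))+da_2\,Y_b$, we find
\begin{align*}
da_1\,da_2={}&D(a_1)D(a_2)+\delta^b(a_1)\,DY_b(a_2)\\
&+\big(\delta^c(a_1)D(a_2)+D(a_1)\delta^c(a_2)
+\delta^b(a_1)\,\delta^cY_b(a_2)\big)Y_c\\
&+\delta^b(a_1)\delta^c(a_2)\,Y_cY_b .
\end{align*}
Multiply by $a_0$, apply $\int_v$, and use \eqref{components} and
\eqref{symbol}. For $v=1$ only the first line contributes, and for $v=R^aR^b$
only the third. They give the first and third formulas. For $v=R^a$ the second
line gives the three terms with a minus sign. Moreover,
\begin{equation*}
\langle R^a,Y_cY_b\rangle=\tfrac12\langle R^a,[Y_c,Y_b]\rangle
=\tfrac12C^a_{bc},
\end{equation*}
so the third line gives $\frac12\chi(\rD B^a)$ by Lemma~\ref{bianchi}. Now
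Theorem~\ref{main} applies.

\medskip

\noindent(b) We use the primitive proposed in \cite{RS}. Let
$\eta(R^a)=\chi(h^a)$, and let $\eta$ vanish on $V_0\oplus V_2$. The
definition of $b$ gives
\begin{equation*}
b\eta(1)=-\chi(h^a\ot Y_a),\qquad b\eta(R^a)=-\chi(\rD h^a),\qquad
b\eta(R^aR^b)=0,
\end{equation*}
that is, $b\eta=-\rho$. It remains to show that $\eta$ is equivariant and
cyclic.

By Lemma~\ref{bianchi}, $\eta(R^a;a_0,a_1)=T(a_0H^a(a_1))$, where
\begin{equation*}
H^a=\delta^a\delta^bY_b+\tfrac12C^a_{bc}\delta^b\delta^c .
\end{equation*}
The form $\gamma$ depends on $y$ only through conjugation, so
$[Y_c,\delta^a]=-C^a_{cb}\delta^b$. Put $N=\delta^bY_b$, which also equals
$Y_b\delta^b$ because $C^b_{bc}=0$. Then
\begin{equation*}
[Y_c,N]=0,\qquad 2H^a=\delta^aN-N\delta^a .
\end{equation*}
Hence $[Y_c,H^a]=-C^a_{cb}H^b$. Since $R^a\cdot Y_c=C^a_{cb}R^b$ and
$T\circ Y_c=0$, this is the equivariance of $\eta$.

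Integrating by parts with \eqref{stokes}, we get
\begin{equation*}
2\eta(R^a;a_0,a_1)=T\big(\delta^a(a_1)N(a_0)\big)-T\big(\delta^a(a_0)N(a_1)\big).
\end{equation*}
This is antisymmetric in $a_0,a_1$, so $t\eta=-\eta$ on $V_1$. On $V_2$ both
sides vanish. On $V_0$ the same antisymmetry gives
\begin{equation*}
t\eta(1;a_0,a_1)=-\eta\big(R^a;Y_a(a_1),a_0\big)=T\big(a_0\,H^aY_a(a_1)\big).
\end{equation*}
This is zero, because the $\delta^b$ anticommute and therefore
\begin{equation*}
H^aY_a=\tfrac12\delta^a\delta^b[Y_b,Y_a]+\tfrac12\delta^b\delta^c[Y_b,Y_c]=0 .
\qedhere
\end{equation*}
\end{proof}

\begin{remark}
In \cite{RS} the term $\rD B^a$ is printed as
$\Delta(\delta^a_{\sigma(1)\sigma(2)})$. The computations there use the
reduced coproduct, and this reading is necessary. The full coproduct would add
to $b\varphi(R^a;a_0,\dots,a_3)$ the term
$\frac12\tau\big(a_0a_1B^a(a_2a_3)-a_0B^a(a_1a_2)a_3\big)$, which does not
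vanish in general.
\end{remark}

\section{The characteristic map}

Theorem~\ref{main} makes the characteristic map \eqref{charmap} available in
every codimension. In the first subsection we evaluate it on the cycles with
coefficients in $V_n$. In the second we specialize to the classes considered
in \cite{RS}.

\subsection{The characteristic map in arbitrary codimension}

We quote the cup product of \cite[Sect.~5]{KR}, in the form given in
\cite[Sect.~4]{Ran}. A SAYD-twisted cyclic $n$-cocycle $\varphi$ defines a map
$\chi_\varphi$ from the Hopf-cyclic cocycles in $V\ot\Kc^{\ot p}$ to the
cyclic cocycles of degree $m=p+n$ on $\Ac$, and this map descends to
cohomology. Up to a choice of overall sign, the value of
$\chi_\varphi(v\ot u^1\ot\dots\ot u^p)$ at $(a_0,\dots,a_m)$ is a sum over the
$p$-element subsets $I$ of $\{1,\dots,m\}$. The term for $I$ is formed in two
steps.
\begin{enumerate}
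\item Cut $a_0\ot\dots\ot a_m$ in front of the places $i\in I$, and let
$1,u^1,\dots,u^p$ act diagonally on the $p+1$ blocks.
\item Cut the result instead in front of the places in the complement $I^c$,
and multiply within each of the $n+1$ blocks. Apply $\varphi(v)$, with the
sign of the shuffle $(I,I^c)$.
\end{enumerate}

\begin{proposition}\label{top}
Let $z=\sum Z_1\wedge\dots\wedge Z_p\ot v$ be a Chevalley-Eilenberg cycle of
$\Fg$ with coefficients in $V_n$. Its antisymmetrization
$\hat z=\sum v\ot Z_{\sigma(1)}\ot\dots\ot Z_{\sigma(p)}$ is a Hopf-cyclic
cocycle, and
\begin{equation}\label{classes}
\chi_\varphi(\hat z)=(-1)^n\sum(\partial_{b_1}\cdots\partial_{b_n}v)\;
\chi\big(E_{\sigma(1)}\ot\dots\ot E_{\sigma(m)}\big),
\end{equation}
where $(E_1,\dots,E_m)=(Z_1,\dots,Z_p,\delta^{b_1}_1,\dots,\delta^{b_n}_n)$.
\end{proposition}

\begin{proof}
The coaction is trivial on $V_n$ and the $Z_j$ are primitive, so $\hat z$ is a
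Hochschild cocycle. For $v\in V_n$ the cyclic operator is
\begin{equation*}
v\ot u^1\ot\dots\ot u^p\longmapsto
v\cdot u^1\ps1\ot S(u^1\ps2)\cdot(u^2\ot\dots\ot u^p\ot1).
\end{equation*}
It sends $\hat z$ to $(-1)^p\hat z+\widehat{\partial_{\rm CE}z}\ot1$, so
$\hat z$ is cyclic.

Let $(\Lambda,d')$ be the algebra of polynomial differential forms in
auxiliary variables $\xi^1,\dots,\xi^p$. Give the graded tensor product
$\Lambda\ot\Omega$ the differential $\mathbf d=d'+d$, and put
$\tilde a=a+\xi^jZ_j(a)$. Since $\mathbf d^2=0$,
\begin{equation*}
\tilde a_0\,\mathbf d\big(\tilde a_1\,\mathbf d(\tilde a_2\cdots
\mathbf d\tilde a_m)\big)
=\tilde a_0\,\mathbf d\tilde a_1\cdots\mathbf d\tilde a_m .
\end{equation*}
On both sides take the coefficient of $d'\xi^1\cdots d'\xi^p$ at $\xi=0$, and
apply $\int_v$. On the left, choosing $d'$ at the places in $I$ and $d$ at the
others gives the term for $I$ in $\chi_\varphi(\hat z)$. On the right,
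$\mathbf d\tilde a$ becomes $d'\xi^j\,Z_j(a)+D(a)+\delta^b(a)Y_b$. As $v$
annihilates $\Kc_{\le n-1}$, we may drop the terms $D(a)$ and move every $Y_b$
to the far right. Then \eqref{components} and \eqref{symbol} give
\eqref{classes}.
\end{proof}

\subsection{The characteristic map in codimensions 1 and 2}

For $n=1$ and $z=R$, formula \eqref{classes} gives $-\tau(a_0\delta_1(a_1))$.
Up to sign, this is the Godbillon-Vey cocycle of \cite{CM}.

\medskip

\noindent For $n=2$, let $c_1=\operatorname{tr}$ and $c_2=\det$. Let
$e\in\Fg$ be the identity matrix, and let $w$ span $\bigwedge^3s\ell_2$. Under
Poincar\'e duality, the five elements of positive degree in the Vey basis
\cite{God} correspond, up to nonzero factors, to the cycles
\begin{equation*}
w\ot c_1^2,\qquad w\ot c_2,\qquad e\ot c_2,\qquad c_1^2,\qquad c_2 .
\end{equation*}
The first is the Godbillon-Vey class, and the other four are the residual
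classes. All have coefficients in $V_2$, so Proposition~\ref{top} presents
their images as cyclic cocycles on $\Ac$, of degrees $5,5,3,2,2$. In \cite{RS}
the product of the two off-diagonal coordinates takes the place of $c_2$, and
a diagonal matrix unit that of $e$. We use the determinant because $w\ot v$ is
a cycle only when $v$ is invariant.

\begin{remark}
The remaining element of the Vey basis is $1$, which Proposition~\ref{top}
does not cover. Its image is compared with the transverse fundamental class in
\cite[Prop.~4.6]{RS}. That comparison is an application of the cocycle of
Theorem~\ref{codim2}, and we do not reprove it here.
\end{remark}

\end{document}
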